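\documentclass[10pt,a4paper,leqno]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Smooth convergence to the enveloping cylinder beyond singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_t=\graph u(\cdot,t)$ be a mean curvature flow of complete graphs over bounded domains $\Omega_t\subset\R^n$. If $M_0$ has bounded curvature, we prove that $M_t-h\,e_{n+1}$ converges smoothly to the enveloping cylinder $\partial\Omega_t\times\R$ near every regular spacetime point of $(\partial\Omega_t)_t$. This holds in all dimensions and after arbitrary singularities, without mean convexity or noncollapsing. For almost every time, almost every point of the reduced boundary of $\Omega_t$ is regular. The curvature bound can be replaced by integrability of the mean curvature over $\Omega_0$. For smooth $\Omega_0$ it can also be replaced by the growth condition $u(\cdot,0)=o(1/\dist(\cdot,\partial\Omega_0))$, and this growth condition is optimal.
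\end{abstract}

\section{Introduction}

The graphs $M_t$ of functions $u(\cdot,t)$ move by mean curvature if
\begin{equation}\label{eq GMCF}
\dot u=\sqrt{1+|Du|^2}\;H,\qquad H=\Div\frac{Du}{\sqrt{1+|Du|^2}}\,.
\end{equation}
Ecker and Huisken \cite{EH} solved this equation for entire graphs. S\'aez and Schn\"urer \cite{SS} solved it for complete graphs over time-dependent domains $\Omega_t\subset\R^n$, with $u\to\infty$ at the boundary. These graphs stay smooth, while $\partial\Omega_t$ is a weak mean curvature flow and may pass through singularities \cite{SS,Mau1}.

At great heights, $M_t$ is close to the enveloping cylinder $\partial\Omega_t\times\R$. For bounded $\Omega_0$ and bounded initial curvature, Maurer \cite[Theorem 4]{Mau2} proved that $M_t-h\,e_{n+1}$ converges smoothly to this cylinder as $h\to\infty$, up to the first singular time of $\partial\Omega_t$. After that time he obtained smooth convergence for $n\le2$, and for mean convex, $\alpha$-noncollapsed graphs \cite[Theorem 5]{Mau2}. He also constructed an oscillating solution for which the convergence is never smooth. The obstacle after a singularity is multiplicity: the graph might fold and approach a smooth part of the cylinder with many sheets.

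The main aim of this article is to show that singularities cannot cause this. Every solution has a \emph{waiting time} $t_*$, after which $H$ is integrable over $\Omega_t$ with respect to Lebesgue measure. For $0<t<t_*$ the curvature of $M_t$ is unbounded. For $t>t_*$ the convergence is smooth near every regular spacetime point of $(\partial\Omega_t)_t$, with exactly one sheet for each side on which $\Omega_t$ lies (Theorem \ref{thm main}). Nothing is assumed about earlier singularities, or about singularities elsewhere at the same time. Bounded initial curvature implies $t_*=0$, and so does an upper bound for the initial mean curvature.

We also describe the limit at the other points. For every $t>t_*$ the translates converge as measures, and the limit is the cylinder over an integral Brakke flow supported on the spacetime boundary of the domain. For almost every time, its multiplicity is at most two and almost every point of the reduced boundary is regular (Theorem \ref{thm Brakke}). This applies to the inner flow of any smooth bounded domain, even if the level-set flow fattens (Corollary \ref{cor inner}). Unit density, and with it almost everywhere regularity, was known for non-fattening flows \cite{Ilm} and for almost every level set \cite{ES}; see also \cite{LU}. Hershkovits and White \cite{HW} showed that inner and outer flows support integral Brakke flows, and they expect these to have unit density. In $\R^3$, Bamler and Kleiner \cite{BK} proved this and much more.

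Finally, we drop all curvature assumptions. If $\Omega_0$ is smooth and $u(\cdot,0)=o(1/\dist(\cdot,\partial\Omega_0))$, then $t_*=0$, however wildly the initial function oscillates (Theorem \ref{thm growth}). No weaker growth bound suffices (Proposition \ref{prop example}). A waiting time of a similar nature was found for curve shortening flow by Sobnack and Topping \cite{ST}.

The proofs rest on a discovery of Evans and Spruck \cite{ES}: $\int|H|\dd x$ is nonincreasing for the entire graphs which approximate a level-set flow. For complete graphs there is a flux from infinite height, which we control by the evolution equation of the normal. Once $H$ is integrable, the divergence theorem bounds the area at great heights by the area of the cylinder, at each time separately. White's local regularity theorem \cite{Wh3} then gives smooth convergence.

Two questions remain open. Our notion of a regular point involves a short preceding time interval. If $\Omega_t$ is only known to be a smooth domain at the single time $t$, we obtain smooth convergence up to countably many exceptional times, and we exclude these only for mean convex $\Omega_0$ (Corollary \ref{cor global}). Moreover, boundary pieces with $\Omega_t$ on both sides do occur for general $\Omega_0$. Whether they can develop from a smooth domain is a case of the multiplicity one problem, which we do not solve.

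The article is organized as follows. Section \ref{sec recap} fixes the setting. Section \ref{sec L1} contains the integral estimate for $H$. In Section \ref{sec asymptotics} we prove the convergence results, and Section \ref{sec growth} treats the growth condition. The appendix states the results on local regularity and Brakke flows that we use.

\section{Recapitulation of mean curvature flow without singularities}\label{sec recap}

This section collects known facts. We assume $n\ge2$.

\begin{enumerate}
\item \textbf{Initial data:} $\Omega_0\subset\R^n$ is open and bounded. The function $u_0\colon\Omega_0\to[0,\infty)$ is locally Lipschitz and tends to $\infty$ at $\partial\Omega_0$.

\item \textbf{Solutions:} A \emph{mean curvature flow without singularities} $(u,\Omega)$ is given by a continuous function $\overline u\colon\R^n\times[0,\infty)\to(-\infty,\infty]$. Here $\Omega=\{\overline u<\infty\}$ has time slices $\Omega_t$, and $u=\overline u|_\Omega$ has initial value $u_0$ and is a smooth solution of \eqref{eq GMCF} for $t>0$. Solutions exist by \cite{SS}. Throughout, $(u,\Omega)$ denotes an arbitrary one. Comparison with large spheres shows that $u\ge0$ and that all $\Omega_t$ lie in a fixed ball. Hence the sets $\{u\le h,\ t\le T\}$ are compact.

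\item \textbf{Shadow flow:} Let $(K_t)_{t\in[a,b]}$ be compact domains whose boundaries form a classical mean curvature flow. By \cite{Mau1}, for $t\in[a,b]$,
\begin{equation}\label{eq avoid}
K_a\subset\Omega_a\ \Longrightarrow\ K_t\subset\Omega_t,\qquad
K_a\cap\overline{\Omega_a}=\emptyset\ \Longrightarrow\ K_t\cap\overline{\Omega_t}=\emptyset\,.
\end{equation}
By a \emph{smooth domain} we mean an open set which lies locally on one side of its smooth boundary. If $\Omega_a$ is a smooth domain, then by \eqref{eq avoid} $\Omega_t$ is the domain enclosed by the classical flow of $\partial\Omega_a$ for as long as that flow exists.

\item \textbf{Notation:} We write points of $\R^{n+1}$ as $(x,y)$, and $\mu=\mu_t$ for the area measure of $M_t=\graph u(\cdot,t)$. We set
\[
\gamma=(1+|Du|^2)^{-1/2},\qquad X=\gamma\,Du\,.
\]
Then $H=\Div X$, $|X|^2=1-\gamma^2$, $\gamma^{-1}=X\cdot Du+\gamma$, and $\mathrm{d}x=\gamma\dd\mu$. The symbols $\nabla$, $\Delta$, and $A$ refer to $M_t$. A dot is the time derivative at fixed $x$, and $\partial_t$ is the derivative along the normal motion. We have (see \cite{EH,Eck})
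\begin{equation}\label{eq evol}
\partial_ty=\Delta y=H\gamma,\qquad(\partial_t-\Delta)\gamma=|A|^2\gamma,\qquad\partial_t\dd\mu=-H^2\dd\mu\,.
\end{equation}
\end{enumerate}

\section{Integrability of the mean curvature}\label{sec L1}

With $H_+=\max\{H,0\}$, we define
\[
m(t)=\int_{\Omega_t}H_+\dd x\in[0,\infty]\,.
\]

\begin{thm}\label{thm L1}
There is an absolute constant $C$ such that
\[
\int_{\Omega_t}|H|\dd x\le2\,m(t)\le C\,m(s)\qquad\text{for }0<s\le t\,.
\]
If $u_0$ is smooth, then $s=0$ is allowed.
\end{thm}

We begin with an identity that is used throughout. Let $\chi$ be a continuous function on $\R$ which vanishes for large arguments, and let $N_\chi(y)=\int_y^\infty\chi$. Then $N_\chi(u)$ has compact support in $\Omega_t$. For $\psi\in C^1(\R^n)$, the relation $\mathrm{d}\mu=(X\cdot Du+\gamma)\dd x$ and an integration by parts give
\begin{equation}\label{eq flux}
\int_{M_t}\psi(x)\,\chi(y)\dd\mu=\int_{\Omega_t}N_\chi(u)\,\Div(\psi X)\dd x+\int_{\Omega_t}\psi\,\chi(u)\,\gamma\dd x\,.
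\end{equation}
We also need a vertical version of the usual spherical cut-off function (cf.\ \cite{Eck}),
\[
\eta_h(y,t)=\Big(1-\frac{y^2+2t}{16h^2}\Big)_+^3\,.
\]
It satisfies $\eta_h\le1$, vanishes for $y\ge4h$, and is at least $\frac18$ for $0\le y\le2h$ and $t\le2h^2$.

\begin{lem}\label{lem area}
For $t>0$, $h>0$, and $y_1<y_2$ we have
\begin{align}
\mu_t(\{y_1\le y\le y_2\})&\le(y_2-y_1)\,m(t)+|\Omega_t|\,,\label{eq slab}\\
\ddt\int_{M_t}\eta_h\dd\mu&\le-\int_{M_t}\eta_h\,H^2\dd\mu\,.\label{eq energy}
\end{align}
\end{lem}

\begin{proof}
For \eqref{eq slab}, take $\psi=1$ in \eqref{eq flux} and let $\chi$ decrease to the indicator function of $[y_1,y_2]$. Next, $\eta_h$ is a convex nonincreasing function of $y^2+2t$, and $(\partial_t-\Delta)(y^2+2t)=2-2|\nabla y|^2\ge0$. Thus $(\partial_t-\Delta)\eta_h\le0$, which gives \eqref{eq energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm L1}]
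If $u_0$ is smooth, then $u$ is smooth up to $t=0$ by interior parabolic regularity, so the case $s=0$ needs no separate argument.

Fix a smooth nonincreasing function $\phi_1$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $h\ge1$ let $\phi(y)=\phi_1(y/h)$ and $\chi=-\phi'\ge0$. We have $\int\phi(u)H\dd x=\int\chi(u)\,X\cdot Du\dd x\ge0$. Letting $h\to\infty$ proves the first inequality.

For the second, we may assume $m(s)<\infty$. By Lemma \ref{lem area}, for $s\le t\le2h^2$,
\begin{equation}\label{eq Eh}
\mu_t(\{y\le2h\})+\int_s^t\int_{\{y\le2h\}}H^2\dd\mu\dd t'\le E_h:=32\,h\,m(s)+8\,|\Omega_s|\,.
\end{equation}

\emph{The flux of $H_+$.} Let $f=\dot u=H/\gamma$. Differentiating $H=\Div X$ gives
\[
\dot H=\Div(a\,Df),\qquad a=\gamma\,(\mathrm{id}-X\otimes X)\,.
\]
The matrix $a$ is positive definite, and $a\,Du=\gamma^2X$. For a smooth nondecreasing function $\beta$ we therefore have
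\[
\int\beta(f)\,\phi(u)\,\dot H\dd x\le\int\beta(f)\,\chi(u)\,\gamma^2\,X\cdot Df\dd x\,.
\]
Let $\beta$ tend boundedly and pointwise to the indicator function of $(0,\infty)$. Since $f$ and $H$ have the same sign, we obtain
\[
\int_{\{H>0\}}\phi(u)\,\dot H\dd x\le\int\chi(u)\,\gamma^2\,X\cdot Df_+\dd x=-\int f_+\Div\big(\chi(u)\,\gamma^2X\big)\dd x\,.
\]
Here $f_+\dd x=H_+\dd\mu$. Because $\gamma\,X\cdot D\gamma=\langle\nabla\gamma,\nabla y\rangle$, we have
\[
\Div\big(\chi(u)\,\gamma^2X\big)=\chi'\,\gamma\,|X|^2+\chi\,\gamma^2H+2\chi\,\langle\nabla\gamma,\nabla y\rangle\,.
\]
The function $I(t)=\int\phi(u)\,H_+\dd x$ is locally Lipschitz. Differentiating the factor $\phi(u)$ contributes $-\int\chi H_+^2\dd\mu$ to its derivative. Thus, for almost every $t$,
\begin{equation}\label{eq I}
\begin{split}
I'(t)&\le\int_{M_t}\Big(-\chi\,(1+\gamma^2)\,H_+^2+2\chi\,H_+|\nabla\gamma|+|\chi'|\,|H|\Big)\dd\mu\\
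&\le\int_{M_t}\Big(\chi\,|\nabla\gamma|^2+|\chi'|\,|H|\Big)\dd\mu\,.
\end{split}
\end{equation}

\emph{The term $|\nabla\gamma|^2$.} The function $q=\gamma-\frac12\gamma^2$ takes values in $(0,\frac12]$. By \eqref{eq evol},
\[
(\partial_t-\Delta)q=(1-\gamma)\,\gamma\,|A|^2+|\nabla\gamma|^2\ge|\nabla\gamma|^2,\qquad
(\partial_t+\Delta)\chi(y)=2\chi'H\gamma+\chi''|\nabla y|^2\,.
\]
Inserting this into
\[
\ddt\int_{M_t}q\,\chi\dd\mu=\int_{M_t}\Big(\chi\,(\partial_t-\Delta)q+q\,(\partial_t+\Delta)\chi-q\,\chi\,H^2\Big)\dd\mu
\]
yields
\begin{equation}\label{eq grad}
\int_{M_t}\chi\,|\nabla\gamma|^2\dd\mu\le\ddt\int_{M_t}q\,\chi\dd\mu+\int_{M_t}\Big(\chi\,H^2+|\chi'|\,|H|+|\chi''|\Big)\dd\mu\,.
\end{equation}

The function $\chi$ is supported in $[h,2h]$, with $\chi\le C/h$ and $|\chi'|+|\chi''|\le C/h^2$. We integrate \eqref{eq I} and \eqref{eq grad} over $[s,t]$ and use $|H|\le1+H^2$ and \eqref{eq Eh}. This gives
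\[
I(t)\le m(s)+C\,\Big(\frac1h+\frac{1+t}{h^2}\Big)E_h\,.
\]
The assertion follows as $h\to\infty$.
\end{proof}

\begin{defn}
The \emph{waiting time} of $(u,\Omega)$ is $t_*=\inf\{t>0: m(t)<\infty\}$.
\end{defn}

Since the domains are bounded, Theorem \ref{thm L1} has the following consequence.

\begin{cor}\label{cor waiting}
For every $s>t_*$, the integrals $\int_{\Omega_t}|H|\dd x$ are bounded uniformly in $t\ge s$. For $0<t<t_*$, the mean curvature of $M_t$ is unbounded. If $u_0$ is smooth and $H_+\in L^1(\Omega_0)$, in particular if $M_0$ is smooth with bounded curvature, then $t_*=0$.
\end{cor}

\section{Asymptotics to the cylinder beyond singularities}\label{sec asymptotics}

\subsection{Smooth asymptotics at regular points}

\begin{defn}\label{def regular}
Let $t_0>0$ and $x_0\in\partial\Omega_{t_0}$. We call $(x_0,t_0)$ \emph{regular} if the following holds in suitable orthonormal coordinates of $\R^n$. There are a neighborhood $Z=B\times J$ of $x_0$, with $B\subset\R^{n-1}$ an open ball and $J$ an open interval, and a function $g\colon B\times(t_0-\tau,t_0]\to J$, $\tau>0$, such that $g$ and its spatial gradient $Dg$ are continuous and
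\[
\partial\Omega_t\cap Z=\graph g(\cdot,t)\qquad\text{for }t\in(t_0-\tau,t_0]\,.
\]
The two components of $Z\setminus\partial\Omega_t$ are called the \emph{sides}.
\end{defn}

Each side is either contained in $\Omega_t$ or disjoint from $\overline{\Omega_t}$. By \eqref{eq avoid}, applied to small balls, the alternative does not depend on $t$. We call the point \emph{one-sided} or \emph{two-sided} according to the number of sides contained in $\Omega_t$.

\begin{thm}\label{thm main}
Let $(x_0,t_0)$ be a regular point with $t_0>t_*$, and let $V_t$ be a side contained in $\Omega_t$. Let $\Sigma_t$ be the part of $M_t$ over $V_t$. Then there is $r>0$ such that, for $t\in(t_0-r^2,t_0]$, the curvature of $\Sigma_t$ is uniformly bounded in $B_r(x_0)\times\R$, and
\[
\Sigma_t-h\,e_{n+1}\longrightarrow\partial\Omega_t\times\R\qquad(h\to\infty)
\]
in $C^\infty_{\mathrm{loc}}(B_r(x_0)\times\R)$ with multiplicity one.
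\end{thm}

We first identify the limit as a measure.

\begin{lem}\label{lem measure}
Let $t>t_*$, let $Z\subset\R^n$ be open, and let $V$ be a union of components of $\Omega_t\cap Z$. As $h\to\infty$, the area measures of $\graph u(\cdot,t)|_V-h\,e_{n+1}$ converge in $Z\times\R$ to $\sigma^V\times\Lm^1$, where the Radon measure $\sigma^V$ is given by
\begin{equation}\label{eq sigma}
\int\psi\dd\sigma^V=\int_V\Div(\psi X)\dd x\qquad\text{for }\psi\in C^1_c(Z)\,.
\end{equation}
It is supported in $\partial\Omega_t$. If $V$ is a side as in Definition \ref{def regular}, then $\sigma^V\le\Hm^{n-1}\res\partial\Omega_t$.
\end{lem}

\begin{proof}
Let $\psi\in C^1_c(Z)$ and $\chi\in C_c(\R)$ be nonnegative. The function $\psi\,N_\chi(u-h)$ has compact support in $V$. As in \eqref{eq flux}, we get
\[
\int_{\graph u|_V}\psi(x)\,\chi(y-h)\dd\mu=\int_VN_\chi(u-h)\,\Div(\psi X)\dd x+\int_V\psi\,\chi(u-h)\,\gamma\dd x\,.
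\]
By Corollary \ref{cor waiting}, $\Div(\psi X)$ is integrable. By dominated convergence, the right-hand side tends to $\int_\R\chi\cdot\int_V\Div(\psi X)\dd x$. So \eqref{eq sigma} defines a nonnegative functional, hence a Radon measure, and the convergence follows. The functional vanishes if the support of $\psi$ misses $\partial\Omega_t$.

Now let $V$ be a side, say the one below $\Gamma=\graph g(\cdot,t)$. Apply the divergence theorem to the region below $\Gamma-\delta e_n$. Since $|X|\le1$ and $\Div(\psi X)$ is integrable,
\[
\int_V\Div(\psi X)\dd x\le\lim_{\delta\searrow0}\int_{\Gamma-\delta e_n}\psi\dd\Hm^{n-1}=\int_\Gamma\psi\dd\Hm^{n-1}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Since $\overline u$ is continuous and infinite on $\partial\Omega_t$, the family $(\Sigma_t)_{t\in(t_0-\tau,t_0]}$ is a smooth mean curvature flow which is properly embedded in $Z\times\R$.

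Let $\varepsilon_0$ and $\Phi$ be as in Theorem \ref{thm White}, and choose $\kappa>0$ with $\sqrt{1+\kappa^2}<1+\varepsilon_0$. After rotating the coordinates and shrinking $Z$ and $\tau$, we may assume $|Dg|\le\kappa$. Let $p=(x_0,0)$ and choose $\rho>0$ with $B_{2\rho}(p)\subset Z\times\R$. The integral of the backward heat kernel over a graph of slope at most $\kappa$ is at most $\sqrt{1+\kappa^2}$. Therefore, by Lemma \ref{lem measure},
\begin{equation}\label{eq density}
\int\Phi_{p,t_0,\rho}(\cdot,s)\dd(\sigma^{V_s}\times\Lm^1)\le\sqrt{1+\kappa^2}\,\Big(1+\frac{2n(t_0-s)}{\rho^2}\Big)^3<1+\varepsilon_0
\end{equation}
if $s\in(t_*,t_0)$ is fixed close enough to $t_0$.

Suppose that the curvature bound fails for every $r$. Then there are $(x_k,t_k)\to(x_0,t_0)$ with $t_k\le t_0$ and $x_k\in V_{t_k}$ at which $|A|\to\infty$. The heights $h_k=u(x_k,t_k)$ tend to $\infty$. By \eqref{eq density}, Theorem \ref{thm White} applies to the flows $\Sigma_t-h_k\,e_{n+1}$ and bounds their curvature near $(p,t_0)$. This is a contradiction.

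After decreasing $r$, the interior estimates of \cite{EH} bound all derivatives of $A$ as well. Fix $t\in(t_0-r^2,t_0]$, where we may assume $t>t_*$. Every sequence $h_k\to\infty$ has a subsequence along which $\Sigma_t-h_k\,e_{n+1}$ converges locally smoothly in $B_r(x_0)\times\R$. By Lemma \ref{lem measure}, the limit is contained in $\partial\Omega_t\times\R$ and has multiplicity one. On a segment in $V_t$ which ends at a point of $\partial\Omega_t$, the function $u(\cdot,t)$ takes every sufficiently large value. Hence the limit is all of $(\partial\Omega_t\cap B_r(x_0))\times\R$, for every subsequence.
\end{proof}

\begin{cor}\label{cor global}
The hypersurface $M_t$ has bounded curvature, and $M_t-h\,e_{n+1}$ converges to $\partial\Omega_t\times\R$ in $C^\infty_{\mathrm{loc}}(\R^{n+1})$ with multiplicity one, at the following times $t>t_*$:
\begin{enumerate}
\item[(i)] every $t$ such that $(\Omega_s)_{s\in(t-\tau,t]}$ is a smooth family of smooth domains for some $\tau>0$;
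\item[(ii)] all but countably many $t$ at which $\Omega_t$ is a smooth domain;
\item[(iii)] every $t$ at which $\partial\Omega_t$ is a smooth hypersurface, if $\Omega_0$ is a smooth mean convex domain.
\end{enumerate}
The conclusion fails at every time $0<t<t_*$.
\end{cor}

\begin{proof}
Part (i) follows from Theorem \ref{thm main} and the compactness of $\partial\Omega_t$. The last statement follows from Corollary \ref{cor waiting}.

If $\Omega_t$ is a smooth domain, the shadow flow is classical for a short time afterwards, and (i) applies on some interval $(t,t+\tau)$. The intervals which belong to different exceptional times are therefore disjoint. This proves (ii).

In (iii), the shadow flow is the mean convex level-set flow (see \cite[Appendix B]{Mau2}). Its tangent flows are hyperplanes, shrinking spheres, or shrinking cylinders of multiplicity one, and points with a planar tangent flow are regular and one-sided \cite{Wh2,HK}. At a point of the smooth hypersurface $\partial\Omega_t$, the time zero slice of the support of a tangent flow contains the tangent hyperplane. This excludes spheres and cylinders, so Theorem \ref{thm main} applies at every point of $\partial\Omega_t$.
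\end{proof}

\begin{rem*}
By Corollary \ref{cor waiting}, these results contain the convergence statements of \cite[Theorems 4 and 5]{Mau2}. In (iii), the graph need not be mean convex or noncollapsed.

Two-sided points occur even for bounded initial curvature. For $\Omega_0=B_2\setminus\partial B_1$, the union of a solution over the ball and a solution over the annulus is a solution, and two sheets approach the inner cylinder.
\end{rem*}

\subsection{The shadow as a Brakke flow}

We now show that regular points are abundant. Let $R_t$ be the set of all $x$ such that $(x,t)$ is a one-sided regular point. For $t>t_*$ let $\sigma_t=\sigma^{\Omega_t}$ be the measure of Lemma \ref{lem measure} with $Z=\R^n$. Thus the area measures of $M_t-h\,e_{n+1}$ converge to $\sigma_t\times\Lm^1$.

\begin{thm}\label{thm Brakke}
The family $(\sigma_t)_{t>t_*}$ is an integral Brakke flow in $\R^n$ with spacetime support $\partial\Omega\cap\{t>t_*\}$. For almost every $t>t_*$,
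\begin{equation}\label{eq structure}
\sigma_t=\Hm^{n-1}\res R_t+2\,\Hm^{n-1}\res(\partial\Omega_t\setminus R_t)\,.
\end{equation}
Moreover, for almost every $t>t_*$, the set $\Omega_t$ has finite perimeter, its reduced boundary agrees with $R_t$ up to an $\Hm^{n-1}$-null set, and $\Omega_t$ has Lebesgue density one at $\Hm^{n-1}$-almost every point of $\partial\Omega_t\setminus R_t$.
\end{thm}

\begin{proof}
By \eqref{eq slab} and Corollary \ref{cor waiting}, the flows $M_t-h\,e_{n+1}$ have locally uniformly bounded areas for $t>t_*$. By Theorem \ref{thm compactness}, $\sigma_t\times\Lm^1$ is an integral Brakke flow. Hence so is $\sigma_t$, by \cite[8.5]{Ilm}. Its support lies in $\partial\Omega$. Conversely, let $(x_0,t_0)\in\partial\Omega$ with $t_0>t_*$. Choose $(x_k,t_k)\in\Omega$ converging to this point, so that $h_k=u(x_k,t_k)\to\infty$. Since $(x_k,0)\in M_{t_k}-h_k\,e_{n+1}$, the point $(x_0,t_0)$ belongs to the support, again by Theorem \ref{thm compactness}.

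For almost every $t_0>t_*$ and $\Hm^{n-1}$-almost every $x_0\in\partial\Omega_{t_0}$, the following two statements hold. First, by Theorem \ref{thm strat}, some tangent flow of $(\sigma_t)$ at $(x_0,t_0)$ is a static hyperplane $P$ with multiplicity $\theta\in\{1,2,\dots\}$. Second, since $H\in L^1(\Omega_{t_0})$,
\begin{equation}\label{eq small}
\lim_{r\to0}r^{1-n}\int_{\Omega_{t_0}\cap B_r(x_0)}|H|\dd x=0\,;
\end{equation}
see \cite[Section 2.4.3]{EG}. Fix such a point, and let $r_j\to0$ be scales which produce this tangent flow.

Put $\Omega^j=(\Omega_{t_0}-x_0)/r_j$. Because the supports converge, $\partial\Omega^j$ eventually misses each compact subset of $\R^n\setminus P$. So a subsequence of $\Omega^j$ converges in $L^1_{\mathrm{loc}}$ to a union $\Omega^\infty$ of $\ell\in\{0,1,2\}$ of the half-spaces bounded by $P$. We rescale \eqref{eq sigma} and pass to the limit, using \eqref{eq small} and $|X|\le1$:
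\[
\theta\int_P\psi\dd\Hm^{n-1}\le\int_{\Omega^\infty}|D\psi|\dd x\qquad\text{for }\psi\in C_c^1(\R^n)\,.
\]
Let $P=\{x^n=0\}$ and take $\psi=\psi_1(x^1,\dots,x^{n-1})\,\psi_2(x^n/\delta)$. Here $\psi_1\ge0$, and $\psi_2$ is a bump function with $\psi_2(0)=1$ which is monotone on each half-line. As $\delta\to0$ we obtain
\[
1\le\theta\le\ell\le2\,.
\]

Suppose $\theta=1$. Then $\sigma_t\times\Lm^1$ has Gaussian density one at $((x_0,0),t_0)$. By Theorem \ref{thm White}, applied to translates of $M_t$, it is a smooth flow of multiplicity one near this point. The set $\partial\Omega_t$ lies between the support of $\sigma_t$ and the time slice of $\partial\Omega$, so $(x_0,t_0)$ is regular. By Theorem \ref{thm main}, the multiplicity at a regular point is the number of sides contained in $\Omega_{t_0}$. Hence $\theta=1$ if and only if $x_0\in R_{t_0}$. Otherwise $\theta=\ell=2$, and $\Omega_{t_0}$ has upper Lebesgue density one at $x_0$.

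For almost every $t_0$, the measure $\sigma_{t_0}$ is rectifiable. Its density then exists $\Hm^{n-1}$-almost everywhere, and it equals $\theta$ at almost every point of $\partial\Omega_{t_0}$. This proves \eqref{eq structure}. In particular, $\Hm^{n-1}(\partial\Omega_{t_0})<\infty$, so $\Omega_{t_0}$ has finite perimeter. Such a set has density $\frac12$ on its reduced boundary and density $0$ or $1$ at $\Hm^{n-1}$-almost every other point \cite[Theorem 3.61 and Proposition 3.62]{AFP}. The remaining assertions follow.
\end{proof}

For a smooth bounded domain $\Omega_0$, let $U\subset\R^n\times[0,\infty)$ be the complement of the spacetime track of the level-set flow of $\R^n\setminus\Omega_0$. The relative boundary $\partial U$ is the \emph{inner flow} of $\partial\Omega_0$ in the sense of \cite{HW}.

\begin{cor}\label{cor inner}
There is a solution with $t_*=0$ and $\Omega=U$. Consequently, the inner flow supports an integral Brakke flow such that, for almost every $t$, the multiplicity is at most two almost everywhere, and almost every point of the reduced boundary of $U_t$ is a smooth point of multiplicity one.
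\end{cor}

\begin{proof}
Choose a smooth $u_0\ge0$ which equals $1/\dist(\cdot,\partial\Omega_0)$ near the boundary. Its graph has bounded curvature. Choose smooth initial data $u_0^k\ge u_0$ on the domains $\{u_0<k+1\}$ which agree with $u_0$ on $\{u_0\le k\}$, and let $(u^k,\Omega^k)$ be corresponding solutions. The estimates of \cite[Section 5]{SS} bound all derivatives of $u^k$ on $\{u^k<h,\ t\le T\}$, uniformly for large $k$. In particular, the functions $\min\{\overline u^k,h\}$ are uniformly Lipschitz for $t\le T$. So a subsequence of $\overline u^k$ converges pointwise to a solution $\overline u$ with initial value $u_0$. It has $t_*=0$ by Corollary \ref{cor waiting}.

Applying \eqref{eq avoid} to thin collars of closed hypersurfaces shows that $\overline{\Omega^k_t}$ and $\R^n\setminus\Omega_t$ are set-theoretic subsolutions in the sense of \cite[\S10]{Ilm}. The first is compact and initially disjoint from $\R^n\setminus\Omega_0$. The avoidance principle gives $\Omega^k\subset U$, and hence $\Omega\subset U$. The second is contained in the level-set flow of $\R^n\setminus\Omega_0$, which is the largest subsolution. Hence $U\subset\Omega$.
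\end{proof}

\section{Initial data without curvature bounds}\label{sec growth}

\subsection{A growth condition}

\begin{thm}\label{thm growth}
Let $\Omega_0$ be a smooth domain, and suppose that
\[
u_0(x)\,\dist(x,\partial\Omega_0)\to0\qquad(x\to\partial\Omega_0)\,.
\]
Then $t_*=0$. Thus the results of Section \ref{sec asymptotics} hold for all positive times.
\end{thm}

The hypothesis gives no control of the area of $M_0$. We recover an area bound at positive times from a differential inequality, adapting an idea of Colding and Minicozzi \cite{CM}.

\begin{proof}
Choose $T>0$ such that the shadow flow is classical on $[0,T]$, and let $d(x,t)=\dist(x,\partial\Omega_t)$ for $x\in\overline{\Omega_t}$. There are $\delta_0,K>0$ such that $d$ is smooth on $\{d\le\delta_0\}$ and satisfies $|\dot d-\Div Dd|\le Kd$ there. Below, $C$ and $C_1$ depend only on $(\Omega_t)_{t\in[0,T]}$.

\emph{Step 1: For every $\varepsilon\in(0,1]$ there is $b>0$ such that}
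\begin{equation}\label{eq height}
u\le w:=\frac\varepsilon d+b\qquad\text{for }0\le t\le T\,.
\end{equation}
A function $G(d,t)$ is a supersolution of \eqref{eq GMCF} if
\[
G_t+G_d\,(\dot d-\Div Dd)-\frac{G_{dd}}{1+G_d^2}\ge0\,.
\]
Let $c(t)=\varepsilon e^{K(t-T)}$ and $\alpha(t)=\alpha_0e^{Kt}$ with small $\alpha_0>0$. On $\{\alpha<d\le\delta_0\}$ consider
\[
G=\frac c{d-\alpha}+b_0+\frac{2\delta_0}{c(0)}\,t\,.
\]
Then $G_t=Kd\,|G_d|+2\delta_0/c(0)$ and $G_{dd}/G_d^2=2(d-\alpha)/c\le2\delta_0/c(0)$. So $G$ is a supersolution. By the hypothesis, we can choose $b_0>0$ such that $u_0\le c(0)/d+b_0$ and $u\le b_0$ on $\{d\ge\delta_0\}$. The function $u$ is bounded on $\{d\ge\alpha\}$, whereas $G\to\infty$ as $d\to\alpha$. The maximum principle gives $u\le G$, and \eqref{eq height} follows as $\alpha_0\to0$.

\emph{Step 2: An area bound.} Let
\[
F(t)=\int_{M_t}\eta_h\dd\mu,\qquad Q(t)=\int_{M_t}\eta_h\,H^2\dd\mu\,,
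\]
so that $F'\le-Q$ by \eqref{eq energy}. At a fixed time, write $\eta=\eta_h(\cdot,t)$ and $N=N_\eta$. By \eqref{eq flux} and an integration by parts,
\[
F\le\int_{\Omega_t}\big(N(u)-N(w)\big)H\dd x+\int_{\Omega_t}\eta(w)\,X\cdot Dw\dd x+|\Omega_t|\,.
\]
Since $\eta$ is nonincreasing on $[0,\infty)$ and $0\le u\le w$, we have
\[
0\le N(u)-N(w)\le\eta(u)\,\min\{w,4h\}\,.
\]
Integration over the level sets of $d$ shows, for $h$ large depending on $\varepsilon$ and $b$,
\[
\int_{\{w\le4h\}}|Dw|\dd x\le C\,h,\qquad\int_{\Omega_t}\min\{w,4h\}^2\dd x\le C\,\varepsilon\,h\,.
\]
By the Cauchy--Schwarz inequality and $\mathrm{d}x\le\mathrm{d}\mu$, we conclude that
\[
F\le C_1h+(C_1\varepsilon h\,Q)^{1/2}\qquad\text{on }(0,T]\,.
\]
As long as $F>C_1h$, it follows that $\ddt(F-C_1h)^{-1}\ge(C_1\varepsilon h)^{-1}$. Since $F$ is nonincreasing,
\[
F(t)\le C_1h\,(1+\varepsilon/t)\qquad\text{for }0<t\le T\,.
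\]
Fix $0<\tau\le\min\{1,T/3\}$. Taking $\varepsilon=\tau$, we get $\int_\tau^{2\tau}Q\dd t\le F(\tau)\le2C_1h$ for large $h$. So there are times $s_h\in[\tau,2\tau]$ with
\begin{equation}\label{eq good time}
\int_{\{u(\cdot,s_h)\le2h\}}H^2\dd x\le8\,Q(s_h)\le\frac{16\,C_1h}\tau\,.
\end{equation}

\emph{Step 3: One sheet at the times $s_h$.} Let $\varepsilon\in(0,1]$ be arbitrary again. At time $s_h$ consider the layer $L=\{0<d<2\varepsilon/h\}$. Then $|L|\le C\varepsilon/h$, and $u\le h/2+b$ on $\Omega_{s_h}\setminus L$. By \eqref{eq good time},
\[
\int_{L\cap\{u\le2h\}}|H|\dd x\le C\,(\varepsilon/\tau)^{1/2}\,.
\]
Let $\psi\in C^1_c(\R^n)$ and $\chi\in C_c(\R)$ be nonnegative with $\int\chi=1$. For large $h$, we have $N_\chi(u-h)=1$ and $\chi(u-h)=0$ on $\Omega_{s_h}\setminus L$, and $N_\chi(u-h)=0$ on $\{u>2h\}$. We use \eqref{eq flux} and apply the divergence theorem on $\Omega_{s_h}\setminus L$:
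\[
\int_{M_{s_h}}\psi(x)\,\chi(y-h)\dd\mu\le\int_{\{d=2\varepsilon/h\}}\psi\dd\Hm^{n-1}+C\,(\varepsilon/\tau)^{1/2}\sup\psi+O(|L|)\,.
\]
Let $h_k\to\infty$ be any sequence with $s_{h_k}\to s$. We let first $k\to\infty$ and then $\varepsilon\to0$. This shows that the area measures of $M_{s_{h_k}}-h_k\,e_{n+1}$ are locally bounded and that each of their subsequential limits is at most $\Hm^n\res(\partial\Omega_s\times\R)$.

\emph{Step 4: Conclusion.} The hypersurfaces $\partial\Omega_s$, $s\in[0,T]$, form a smooth compact family. Hence, if $\tau$ is small enough,
\[
\int_{\partial\Omega_s\times\R}\Phi_{p,3\tau,1}(\cdot,s)\dd\Hm^n<1+\varepsilon_0\qquad\text{for all }p\in\R^{n+1},\ s\in[\tau,2\tau]\,.
\]
Suppose that $|A|\to\infty$ along points $(x_k,h_k)\in M_{3\tau}$. Then $h_k\to\infty$. After passing to a subsequence, $x_k\to x_0$, $s_{h_k}\to s$, and the measures of Step 3 converge. Theorem \ref{thm White} bounds the curvature of $M_{3\tau}-h_k\,e_{n+1}$ near $(x_0,0)$, a contradiction. So $M_{3\tau}$ has bounded curvature, and $t_*\le3\tau$ for all small $\tau$.
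\end{proof}

\subsection{Example with persistent folds}

The following variant of the oscillating solution in \cite[Section 5]{Mau2} shows that the growth condition cannot be weakened. The barriers are the rotated grim reapers introduced there.

\begin{prop}\label{prop example}
Let $\omega\colon(0,1]\to(0,\infty)$ be nonincreasing with $c:=\limsup_{d\to0}d\,\omega(d)\in(0,\infty]$. Then there are smooth initial data on $\Omega_0=B_1$ with $u_0(x)\le\omega(1-|x|)$ such that every solution satisfies
\[
t_*\ge\min\Big\{\frac c{20\pi},\,T\Big\},\qquad T=\frac1{2(n-1)}\,.
\]
In particular, if $c\ge20\pi T$, then the curvature of $M_t$ is unbounded at all positive times before the ball vanishes.
\end{prop}

\begin{proof}
Choose $\delta_1\le\frac1{10}$ and $0<\delta_{k+1}\le\delta_k/5$ such that the numbers $h_k=\omega(5\delta_k)$ satisfy $5\delta_kh_k\to c$. Put $h_0=\omega(1)$. Let $u_0$ be a smooth function of $d=1-|x|$ which equals $h_0/2$ for $d\ge5\delta_1$, takes values in $[h_{k-1}/2,h_k]$ for $5\delta_{k+1}\le d\le5\delta_k$, and satisfies
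\[
u_0=h_k\quad\text{for }3\delta_k\le d\le4\delta_k,\qquad u_0=h_k/2\quad\text{for }5\delta_{k+1}\le d\le2\delta_k\,.
\]
Then $u_0\le\omega(d)$, and $u_0\to\infty$ as $d\to0$.

Let $r=|x|$ and $\varrho=\sqrt{r^2+2(n-1)t}$, so that $\Omega_t=\{\varrho<1\}$ for $t<T$. Fix $0<t_1<\min\{c/(20\pi),T\}$. For $R\in\{1-\frac72\delta_k,\,1-\frac32\delta_k\}$ and $\lambda=\pi/\delta_k$ consider
\[
v=-\frac1\lambda\log\cos\big(\lambda(\varrho-R)\big)\qquad\text{on }\{|\varrho-R|<\delta_k/2,\ t\le t_1\}\,.
\]
For large $k$ we have $r\ge r_0>0$ on this set, with $r_0$ independent of $k$. Using $0<\varrho_r\le1$ and $0\le\varrho_{rr}\le\varrho_r/r$, we find
\[
\dot v=\frac{n-1}r\,v_r,\qquad v_{rr}\le\lambda\,(1+v_r^2)+\frac{|v_r|}r\,.
\]
For radial functions, \eqref{eq GMCF} reads $\dot u=u_{rr}/(1+u_r^2)+(n-1)u_r/r$. Thus $v+(\lambda+1/r_0)\,t$ is a supersolution and its negative is a subsolution. Both are infinite on the lateral boundary, where $u$ is finite. By the maximum principle, the value of $u$ on $\{\varrho=R\}$ changes by at most $(\pi/\delta_k+1/r_0)\,t_1$ up to time $t_1$. For large $k$ this is less than $h_k/4$.

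At time $t_1$ we therefore have $u>\frac34h_k$ on $\{\varrho=1-\frac72\delta_k\}$ and $u<\frac34h_k$ on $\{\varrho=1-\frac32\delta_k\}$. So for large $k$, every horizontal ray from the point $(0,\frac34h_k)$ meets $M_{t_1}$ at least three times. This rules out smooth convergence with multiplicity one, and Corollary \ref{cor global}~(i) gives $t_1\le t_*$.
\end{proof}

\appendix

\section{Local regularity and Brakke flows}

For $p,z\in\R^{n+1}$, $\rho>0$, and $t<t_0$, the localized backward heat kernel is
\[
\Phi_{p,t_0,\rho}(z,t)=\frac{e^{-|z-p|^2/(4(t_0-t))}}{(4\pi(t_0-t))^{n/2}}\,\Big(1-\frac{|z-p|^2-2n(t_0-t)}{\rho^2}\Big)_+^3\,.
\]
Its integral over a mean curvature flow is nonincreasing in $t$ \cite[Proposition 4.17]{Eck}. The limit as $t\nearrow t_0$ is the Gaussian density at $(p,t_0)$. We use White's regularity theorem in the following sequential form.

\begin{thm}[\cite{Wh3}, {\cite[Theorem 5.6]{Eck}}]\label{thm White}
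There is $\varepsilon_0=\varepsilon_0(n)\in(0,1)$ with the following property. Let $(\Sigma^k_t)_{t\in[s_k,t_1]}$ be smooth mean curvature flows, properly embedded in $B_{2\rho}(p)\subset\R^{n+1}$, where $s_k\to s<t_0\le t_1$ and $2n(t_0-s)<\rho^2$. Suppose that the area measures of $\Sigma^k_{s_k}$ converge to a Radon measure $\nu$ with
\[
\int\Phi_{p,t_0,\rho}(\cdot,s)\dd\nu<1+\varepsilon_0\,.
\]
Then, for large $k$, the curvatures of the flows are uniformly bounded in a fixed neighborhood of $(p,t_0)$ in $\R^{n+1}\times(-\infty,t_1]$.
\end{thm}

Indeed, for large $k$ the strict inequality holds for $\Sigma^k_{s_k}$ and all centers near $(p,t_0)$. By monotonicity it holds at all later times, which is the hypothesis of the cited theorem.

\begin{thm}[{\cite[7.1]{Ilm}}]\label{thm compactness}
A sequence of integral Brakke flows on an open time interval with locally uniformly bounded masses has a subsequence which converges, as Radon measures at every time, to an integral Brakke flow. The spacetime supports converge locally in the Hausdorff sense.
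\end{thm}

The statement on supports is the usual consequence of the monotonicity formula: the Gaussian density is at least one on the support and is upper semicontinuous under this convergence.

\begin{thm}[\cite{Wh1}]\label{thm strat}
Let $(\sigma_t)$ be a $k$-dimensional integral Brakke flow on an open time interval. Outside a set of parabolic Hausdorff dimension at most $k+1$, every point of its spacetime support has a tangent flow which is a $k$-plane of positive integer multiplicity, static for all times in $\R$. In particular, almost every time slice of the exceptional set is $\Hm^k$-null.
\end{thm}

\end{document}
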